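# RIGOROUS THEORY OF TRICRITICALITY FOR MISCUT SURFACES WITH ATTRACTING STEPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a class of hard-core steps with an attractive $g/r^2$ tail, we prove that a miscut surface phase separates exactly when two steps bind. For a pure tail the coexisting density vanishes as $\exp(-\pi/\sqrt{-g-1/4})$. With a short-range well and $-1/4<g<0$, its exponent is $1/\sqrt{1+4g}$. The free energy has a universal scaling form, which we compute for weak tails.

&nbsp;

A crystal cut slightly off a facet carries an array of steps, and the first thing to ask is whether the array stays uniform. It may instead separate into bare facet and stepped regions of density $\rho_c$. The temperature $T_t$ at which $\rho_c$ vanishes is a tricritical point. Song and Mochrie reported one on Si(113), with $\rho_c\sim(T_t-T)^\beta$ and $\beta$ near $1/2$ [1]. Theory treats the steps as noncrossing lines that interact as $g/r^2$ at large separation. Elastic forces give $g>0$, while dipolar forces can give $g<0$ [2].

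For an attractive tail, the Hartree–Fock theory of Jayaprakash, Rottman and Saam predicts $\beta=1$ [2]. Bhattacharjee [3] and Lässig [4] combined the tail with a short-range attraction. They obtained $\beta=1/\sqrt{1+4g}$ from the renormalization group (RG) and applied it to $g>0$. This argument assumes that the tricritical point is the binding threshold of two steps and that the two-step length is the only scale [5]. The assumptions are serious ones. For $g>0$, Shenoy, Zhang and Saam argued that the steps form finite bunches and do not phase separate [6].

For $g<0$ the two-step problem is solved, including its essential singularities [7], and the RG flow is known for any number of steps [4,8]. A pure tail with $g\ge-1/4$ is known not to bind [9,10]. Lattice transfer-matrix data for up to six steps put the tricritical point very close to $g=-1/4$ [11]. We know of no proof of its location or of the shape of the coexistence curve.

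Our aim is to supply both for attractive tails, in the thermodynamic limit and without a scaling hypothesis. We also reach $g\le-1/4$, where the formula for $\beta$ fails, and we obtain amplitudes that the RG flow does not give. The main observation is that a decreasing two-step running coupling generates a positive three-step interaction, which stops the collapse of the steps.

The free energy per unit length of $N$ steps, measured from that of isolated steps, is the ground state energy $E_N(\Pi)$ of the transfer operator

$$H_N=-\sum_j\partial_{x_j}^2+2\sum_{j<k}U(x_k-x_j)+\Pi\,(x_N-x_1).\tag{1}$$

Here $\Pi\ge0$ is the osmotic pressure. The wave function vanishes unless every terrace width $r_i=x_{i+1}-x_i$ exceeds a core size $b>0$. We assume throughout that

$$U(r)=G(r)/r^2,\qquad G\text{ bounded and nondecreasing},\qquad g=G(\infty)<0,\tag{2}$$

with $G$ left continuous. Then $U$ is negative and nondecreasing. For steps of stiffness $\Sigma$ with interaction $A/r^2$, one has $g=\Sigma A/(k_BT)^2$. After the center of mass is removed, the kinetic energy is $\sum_j\|D_j\Psi\|^2$, where $D_j=\partial_{r_{j-1}}-\partial_{r_j}$ and $\partial_{r_0}=\partial_{r_N}=0$. All wave functions below are real.

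The chemical potential $\mu(\Pi)=\lim E_N/N$ is concave, and the step density is $1/\mu'(\Pi)$. The free energy at density $\rho$ is $F(\rho)=\sup_{\Pi\ge0}[\rho\mu(\Pi)-\Pi]$. As in Ref. [3], the phase that coexists with the facet is the one at zero pressure:

$$\rho_c=1/\mu'(0+).$$

If $\rho_c>0$, then $F$ is linear on $[0,\rho_c]$, and smaller miscuts phase separate.

The only two-step input is the solution of $f''=Uf$ with $f(b)=0$ and $f'(b)>0$. Let $\ell$ be the first zero of $f'$, with $\ell=\infty$ if there is none. For finite $\ell$, put $\gamma=|G(\ell)|\ge|g|$.

**Theorem 1.** *If $\ell=\infty$, two steps do not bind, $\rho_c=0$, and $(|g|\Pi)^{2/3}\le\mu(\Pi)\le22\,\Pi^{2/3}$ for $\Pi\le b^{-3}$. If $\ell<\infty$, two steps bind and $\rho_c>0$. If moreover $\gamma\le1$, then*

$$\frac{|g|}{14\,\ell}\le\rho_c\le\frac{23}{|g|\,\ell},\qquad-\frac{74}{\ell^2}\le\mu(0)\le-\frac{g^2}{8\ell^2}.\tag{3}$$

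**Theorem 2.** *For each $g\in[-1/4,0)$ there is a function $\mathcal M_g$ with the following property. Along any sequence of potentials (2) with $b/\ell\to0$ and $G(\ell r)\to g$ for all $0<r\le\infty$,*

$$\ell^2\mu(P/\ell^3)\to\mathcal M_g(P)\qquad\text{for every }P\ge0.\tag{4}$$

**Theorem 3.** *As $g\to0^-$, for every $P\ge0$,*

$$\mathcal M_g(P/|g|)\to\inf_{y>0}\Big[\frac{\pi^2}{3}y^2-2y+\frac Py\Big].\tag{5}$$

*In particular, $\mathcal M_g(0)\to-3/\pi^2$.*

The coexistence curves follow by computing $\ell$. We write $\asymp$ when a ratio stays between two positive constants, and we put $\alpha=\sqrt{1+4g}$ and $\lambda_\pm=(1\pm\alpha)/2$.

Take first a pure tail, $G\equiv g$, which is the continuum form of the model of Ref. [2]. For $g\ge-1/4$, $f'$ has no zero. For $g=-1/4-\sigma^2$, we have $f=\sqrt r\,\sin[\sigma\ln(r/b)]$, so $\ell=b\exp[(\pi-\arctan2\sigma)/\sigma]$. The tricritical point is therefore exactly at $g=-1/4$. As $\sigma^2\propto T_t-T$ tends to zero,

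$$\rho_c\asymp b^{-1}e^{-\pi/\sigma},\qquad\mu(0)\sim e^4\,\mathcal M_{-1/4}(0)\,b^{-2}e^{-2\pi/\sigma}.\tag{6}$$

Next add a well, $G=g+vG_1$, with $-1/4\le g<0$. Here $G_1\le0$ is bounded, nondecreasing, not identically zero, and zero for $r>r_0$. Let $v_t$ be the two-step threshold and $t=v-v_t$.

For $g>-1/4$ and $r>r_0$, $f=A_-r^{\lambda_-}+A_+r^{\lambda_+}$. A negative $A_+$ forces $\ell<\infty$, while $\ell=\infty$ with $A_+>0$ persists under small changes of $v$. So $A_+=0$ and $A_->0$ at $v_t$. The Wronskian of $f$ and $\partial_vf$ gives there

$$\alpha A_-\,\partial_vA_+=\int G_1f^2r^{-2}\,dr<0.$$

For small $t>0$, the equation $f'(\ell)=0$ reads $\ell^\alpha=\lambda_-A_-/(\lambda_+|A_+|)$. For $g=-1/4$, the same argument with $f=\sqrt r\,(A_-+A_+\ln r)$ gives $\ln\ell=A_-/|A_+|-2$. Hence, with some $c>0$,

$$\rho_c\asymp t^{1/\sqrt{1+4g}}\quad(-1/4<g<0),\qquad\rho_c\asymp e^{-c/t}\quad(g=-1/4).\tag{7}$$

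In both cases $\mu(0)\sim\mathcal M_g(0)/\ell^2$.

We begin the proof of Theorem 1 with a lower bound on the energy. Suppose $\ell<\infty$ and choose units with $\ell=1$. Normalize $f(1)=1$, and redefine $f=1$ for $r>1$. Put $w=f'/f$ and $\lambda=rw$, so that both vanish for $r\ge1$. On $(b,1)$,

$$r\lambda'=\lambda-\lambda^2+G,$$

which for constant $G$ is the RG equation of Refs. [4,5,8]. Differentiating $-\lambda'f^2=rf'^2-ff'-Gf^2/r$ gives $d(-\lambda'f^2)=-f^2\,dG/r\le0$. The value of $-\lambda'f^2$ at $r=1$ is $\gamma$, so

$$-\lambda'\ge\gamma/f^2\ge\gamma,\qquad\lambda(r)\ge\gamma(1-r).\tag{8}$$

The first inequality is an equality when $G$ is constant.

Write $\Psi=J\Phi$ with $J=\prod_{j<k}f(x_k-x_j)$. The standard Jastrow identity [9,12] gives $\langle\Psi,H_N\Psi\rangle=Q(\Phi)$, where

$$Q(\Phi)=\int J^2\Big[\sum_j|D_j\Phi|^2+\Big(\sum_{\rm triples}W+\sum_{\rm pairs}V+\Pi\sum_ir_i\Big)\Phi^2\Big].\tag{9}$$

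The pair term is $V=2U\,1_{r>1}$. For a triple with successive separations $p,q$ and $s=p+q$, writing $w_p$ for $w(p)$ and so on,

$$W=2[w_pw_q-w_s(w_p+w_q)]=\frac{2}{pqs}\big[q\lambda_p(\lambda_q-\lambda_s)+p\lambda_q(\lambda_p-\lambda_s)\big].\tag{10}$$

The identity holds for smooth $\Psi$ of compact support. It also holds for bounded $\Phi\in H^1$ of bounded support, because $J$ vanishes linearly at the cores and a cutoff of width $\epsilon$ costs $O(\epsilon)$.

Since $\lambda$ is nonnegative and nonincreasing, $0\le W\le2w_pw_q$. For $s\le1$, Eq. (8) gives

$$W\ge2\gamma(\lambda_p+\lambda_q)/s\ge2\gamma^2.$$

This three-step repulsion yields a superstability bound in the sense of Ruelle [13]. Divide the line into unit cells starting at $x_1$, and let $n_k$ be their occupations. Then $\sum W\ge\gamma^2\sum_k(n_k^3/3-n_k^2)$. Since $|V|\le2\gamma/r^2$, we also have $\sum|V|\le2\gamma(1+\pi^2/6)\sum_kn_k^2$. For $\gamma\le1$, the inequality $7\gamma n^2\le\gamma^2n^3/6+74n$ gives

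$$H_N\ge\frac{\gamma^2}{6}\sum_kn_k^3-74N+\Pi(x_N-x_1).\tag{11}$$

At most $x_N-x_1+1$ cells are occupied, and $\gamma^2n^3/6+\Pi\ge(\gamma\Pi)^{2/3}n$. Restoring units,

$$\mu(\Pi)\ge(\gamma\Pi)^{2/3}-74/\ell^2.\tag{12}$$

The opposite bounds come from joining two groups of steps. Use the trial state $\Psi_N\,\phi(r_N)\,\Psi_{N'}$, where $\phi$ is a two-step wave function. The kinetic cross terms vanish because $\int\phi\phi'=0$, and all other interactions between the groups are negative. Thus $E_{N+N'}\le E_N+E_{N'}+E_2$, so $E_N+E_2$ is subadditive. The limit $\mu$ therefore exists, and

$$\mu=\inf_N\frac{E_N+E_2}{N}\le E_2.\tag{13}$$

Being nondecreasing and an infimum of continuous functions, $\mu$ is continuous at $\Pi=0$. A sine function on $(L,2L)$ gives

$$E_2\le2\pi^2/L^2+2\Pi L\qquad(L\ge b).\tag{14}$$

Let $\ell=1$ and $\gamma\le1$. Take $\phi=f$ on $(b,1)$, and let $\phi$ fall linearly to zero at $1+8/|g|$. The interval $(b,1)$ contributes nothing to $\int(\phi'^2+U\phi^2)$. The rest contributes at most $|g|/8-(7/8)^2|g|/2\le-|g|/4$, while $\int\phi^2\le4/|g|$. After normalization, the two-step energy of $\phi$ at zero pressure is at most $-g^2/8$. With Eqs. (12) and (13), this proves the bounds on $\mu(0)$.

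Concavity now gives $\mu'(0+)\ge\mu(\Pi)/\Pi$. Choosing $(\gamma\Pi)^{2/3}=222$ in Eq. (12) gives $\rho_c\le23/\gamma$.

Binding alone does not imply coexistence, since the steps might form a dilute gas of finite bunches. To exclude this, we show that every wide terrace can be closed with a gain in energy.

Let $L=9/|g|$, so that $\phi$ is supported in $r\le L$. Let $\psi$ be normalized and supported in $r_i\ge L$, and put $\bar\psi=(\int\psi^2dr_i)^{1/2}$. Since $\bar\psi D_j\bar\psi=\int\psi D_j\psi\,dr_i$, the Schwarz inequality gives $\|D_j\bar\psi\|\le\|D_j\psi\|$. Replace $\psi$ by $\bar\psi\,\phi(r_i)$. Because $U$ is nondecreasing, this raises neither the pressure term nor the potential of any pair other than $(i,i+1)$. That pair gives up a potential energy of size at most $2\gamma/L^2<g^2/40$ and acquires the energy of $\phi$. The new state has energy at least $E_N$, so

$$\langle\psi,(H_N-E_N)\psi\rangle\ge g^2/8-g^2/40=g^2/10.\tag{15}$$

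For $\Pi>0$ there is a ground state $\Psi$. With brackets denoting averages in $\Psi^2$, every bounded Lipschitz function $\chi(r_i)$ satisfies

$$\langle\chi\Psi,(H_N-E_N)\chi\Psi\rangle=2\langle\chi'^2\rangle.\tag{16}$$

Following Agmon's method [14], apply Eqs. (15) and (16) to truncations of $\chi=(r_i-L)_+$. This gives $\langle(r_i-L)_+^2\rangle\le20/g^2$. Hence $\langle r_i\rangle\le14/|g|$, uniformly in $i$, $N$ and $\Pi$. Using $\Psi$ as a trial state at higher pressures, and then letting its own pressure tend to zero, we get

$$0\le\mu(\Pi)-\mu(0)\le14\,\Pi/|g|.\tag{17}$$

This completes Eq. (3). For $\gamma>1$, the same construction with $\min(|g|,1)$ in place of $|g|$ and a larger $L$ still gives binding and $\rho_c>0$.

It remains to treat $\ell=\infty$. Let $\ell_\delta$ belong to the potential $G-\delta$, and let $\delta_0$ be the supremum of those $\delta\ge0$ with $\ell_\delta=\infty$. Sturm comparison gives $|g|+\delta_0\le1/4$. The derivative $f'$ changes sign at its first zero, so the condition $\ell_\delta<\infty$ is open. Thus $\ell_{\delta_0}=\infty$.

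As $\delta\downarrow\delta_0$, the finite lengths $\ell_\delta$ tend to infinity by continuous dependence, and $\gamma\to|g|+\delta_0$. Lowering $G$ lowers $\mu$, so Eq. (12) gives $\mu(\Pi)\ge(|g|\Pi)^{2/3}$. In particular $\rho_c=0$ and $E_2(0)\ge0$. The upper bound is Eq. (14) with $L=\Pi^{-1/3}$. Theorem 1 is proved.

We turn to Theorem 2, again with $\ell=1$. Integrating backward from $r=1$ shows that $f$ converges in $C^1_{\rm loc}(0,1]$ to

$$f_*(r)=\frac{\lambda_+r^{\lambda_-}-\lambda_-r^{\lambda_+}}{\alpha},\tag{18}$$

which is $\sqrt r\,(1-\tfrac12\ln r)$ at $g=-1/4$. Define $Q_*$ by Eq. (9) with $f_*$, extended by 1, and with $G\equiv g$. Let $E_N^*$ be its infimum over $\Phi\in H^1_{\rm loc}((0,\infty)^{N-1})$ with $\int J_*^2\Phi^2=1$. No boundary condition is imposed. We first show that $E_N\to E_N^*$ for fixed $N$ and $\Pi>0$.

For the lower limit, take normalized near minimizers $\Psi=J\Phi$. Since $W\ge0$ and $V$ is bounded, $\int J^2|\nabla\Phi|^2$ and $\int\Psi^2\sum r_i$ are bounded. A subsequence of the $\Phi$ therefore converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, and no mass escapes to infinity.

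No mass escapes to $r_i=0$ either. The factor $J$ is nondecreasing in each $r_i$. So for $r_i<1\le r_i'\le2$, with the other widths fixed,

$$\Psi(r_i)^2\le2\Psi(r_i')^2+4\int J^2|\partial_{r_i}\Phi|^2\,dr_i.$$

Integration gives $\int_{r_i<\epsilon}\Psi^2\le C_N\epsilon$. The limit is thus normalized, and lower semicontinuity gives $\liminf E_N\ge E_N^*$.

For the upper limit, truncation lets us take the trial function $\Phi$ of $Q_*$ bounded and of bounded support. Replace it by $\Phi(r_1+\epsilon,\dots,r_{N-1}+\epsilon)$, which lies in the unweighted space $H^1$. The shift does not raise the kinetic term, since $J_*$ is nondecreasing.

The three-step term is controlled by

$$0\le J^2W\le2(ff')(p)\,(ff')(q).$$

The functions $ff'$, extended by zero, are nonnegative with integral $1/2$ and converge pointwise, so they converge in $L^1$. By dominated convergence, $Q\to Q_*$ on the shifted function, and its norm converges too. The same bound shows that $J_*^2W_*$ is locally integrable, so the potential terms and the norm are recovered as $\epsilon\to0$. Hence $\limsup E_N\le E_N^*$.

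To exchange this limit with $N\to\infty$, we need a converse of the joining inequality. We claim that for $N\ge N_0$ there is an $i\in I=[N/3,2N/3]$ with

$$E_i+E_{N-i}\le E_N+C\ln N.\tag{19}$$

The constants depend only on $g$ and $\Pi$, for all sufficiently late members of the sequence.

Joining and Eq. (14) give $E_N\le CN$, so $\langle\sum n_k^3\rangle\le CN$ by Eq. (11). Fix an integer $m$. If $r_i,\dots,r_{i+m-1}$ are all at most $1/m$, then step $i$ lies in a cell with $n_k+n_{k+1}>m$. The number of such steps is at most

$$m^{-2}\sum_kn_k(n_k+n_{k+1})^2\le4m^{-2}\sum_kn_k^3.$$

Choose $m$ so that the mean of this is at most $N/12$. For $N\ge6m$, the interval $I$ contains at least $N/6$ windows of $m$ consecutive indices, and each index lies in at most $m$ windows. Therefore

$$\sum_{i\in I}{\rm Prob}(r_i>1/m)\ge\frac{N}{12m}.\tag{20}$$

Let $\chi$ rise linearly from 0 at $1/(2m)$ to 1 at $1/m$, and write $\chi_i=\chi(r_i)$. Split $H_N$ at terrace $i$ and drop the positive term $\Pi r_i$. Equation (16) gives

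$$\langle\chi_i^2\rangle(E_i+E_{N-i}-E_N)\le8m^2+\Big\langle\chi_i^2\sum_{j\le i<k}2|U(x_k-x_j)|\Big\rangle.$$

Now sum over $i\in I$. A pair at distance $r$ encloses at most $2mr$ terraces with $\chi_i\ne0$, and none unless $r>1/(2m)$. In that range $|U|\le C/r^2$ for late members of the sequence. The interaction terms thus total at most

$$C\sum_{k,k'}\frac{n_kn_{k'}}{1+|k-k'|}\le C\ln N\sum_kn_k^2,$$

since at most $N$ cells are occupied. The mean of this is at most $CN\ln N$. With Eq. (20), this proves Eq. (19).

Apply Eq. (19) repeatedly until all blocks have sizes between $M$ and $3M$, where $M\ge N_0$. Each cut reduces the size by a factor of at least $3/2$. The blocks with sizes in $(3M(3/2)^j,3M(3/2)^{j+1}]$ are therefore disjoint, and the errors add up to at most $CN\ln M/M$. Together with Eq. (13),

$$\Big|\mu-\min_{M\le N\le3M}\frac{E_N}{N}\Big|\le\frac{C\ln M}{M}.$$

The minimum converges along the sequence, so $\mu$ converges too. The numbers $E_N^*+E_2^*$ inherit subadditivity, and the limit is

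$$\mathcal M_g(\Pi)=\lim_N\frac{E_N^*}{N}=\inf_N\frac{E_N^*+E_2^*}{N}.\tag{21}$$

Equation (17) extends the convergence to $\Pi=0$, with $\mathcal M_g(0)=\mathcal M_g(0+)$. Theorem 2 is proved.

Finally we come to weak tails. We work with $Q_*$, drop the stars, and set $\gamma=|g|$ and $\Pi=P/\gamma$. On $(0,1)$ we have $\lambda\le\lambda_-\le2\gamma$, $r^{\lambda_-}\le f\le1$ and $-\lambda'=\gamma/f^2$. As $\gamma\to0$, it follows that, uniformly on $(0,1)$,

$$\lambda=\gamma(1-r)+o(\gamma),\qquad r\lambda'=-\gamma r+o(\gamma).\tag{22}$$

For the lower bound in Eq. (5), fix $\delta>0$. We shall choose lengths $1\gg R\gg d\gg\eta$, in this order, and then let $\gamma\to0$. It suffices to consider bounded normalized $\Phi$ of bounded support with $Q(\Phi)\le CN$, where $C$ is uniform for bounded $P$. The estimate behind Eq. (11) and the Schwarz inequality then give

$$\gamma\Big\langle\sum n_k^2\Big\rangle\le CN.\tag{23}$$

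Change the Jastrow factor from $w$ to $\tilde w=w\Lambda$, with $\Lambda=\eta^2/(\eta^2+r^2)$. The difference is $w-\tilde w=\lambda a$, with $a=r/(r^2+\eta^2)$, and it is Lipschitz. The integration by parts has no boundary terms because $J\to0$ at $r_i=0$. Dropping the new kinetic term,

$$Q(\Phi)\ge\Big\langle\sum\tilde W+\sum\tilde V+\Pi(x_N-x_1)\Big\rangle.$$

Here $\tilde W$ is Eq. (10) with $\tilde w$, and $\tilde V=2(g/r^2-\tilde w'-\tilde w^2)$. We bound both terms through the averaged density $\rho_R(z)=R^{-1}\#\{j:z\le x_j<z+R\}$.

For $r<1$, $\tilde V/2\ge(\lambda a)'$, and for $r>1$, $\tilde V/2=-\gamma/r^2$. Put

$$h=a'-B,\qquad B=\frac{2|r|\eta^2}{(r^2+\eta^2)^2}.$$

By Eq. (22), $(\lambda a)'=\gamma h+o(\gamma)$ for $r<1$. For $r>1$, direct calculation gives $h+r^{-2}\le\eta^2(4-2r)(r^2+\eta^2)^{-2}$. Hence, for small $\gamma$,

$$\tilde V\ge2\gamma\,[h-2\eta^21_{r<2}].$$

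The Fourier transform of $h$ is $\hat h(k)=\pi|k|e^{-\eta|k|}-\hat B_1(\eta k)$, where $B_1$ is $B$ at $\eta=1$. We have $\hat B_1\le\int B_1=2$. Two integrations by parts give $\hat B_1(\xi)\sim-4/\xi^2$, so $\hat B_1(\xi)\le0$ for $|\xi|$ beyond some $\xi_0$. Therefore $\hat h\ge-2$ everywhere, and $\hat h\ge0$ for $|k|\ge2e^{\xi_0}/\pi$, whatever the value of $\eta$.

For small $R$, it follows that $\hat h(k)\ge-2(1+\delta)[\sin(kR/2)/(kR/2)]^2$. Subtracting the diagonal terms $h(0)=\eta^{-2}$ and using Eq. (23),

$$\Big\langle\sum\tilde V\Big\rangle\ge-2(1+\delta)\gamma\Big\langle\int\rho_R^2\Big\rangle-CN(\eta^2+\gamma/\eta^2).\tag{24}$$

For the three-step term with $s<1$, write

$$\tilde W=2\tilde w_p\tilde w_q\tilde w_s\,(\tilde w_s^{-1}-\tilde w_p^{-1}-\tilde w_q^{-1}).$$

Since $\tilde w^{-1}=(r+r^3/\eta^2)/\lambda$ and $\lambda_p,\lambda_q\ge\lambda_s$, the last factor is at least $3pqs/(\eta^2\lambda_s)$. Equation (8) then gives

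$$\tilde W\ge6\gamma^2\eta^{-2}K(p)K(q)K(s),\qquad K(r)=\Lambda(r)(1-|r|/d)_+.$$

This also holds for $s\ge1$, where the right side vanishes. In terms of the matrix $K_{ij}=K(x_i-x_j)$,

$$\sum\tilde W\ge\gamma^2\eta^{-2}\Big({\rm tr}\,K^3-3\sum_{i,j}K_{ij}^2\Big).$$

The function $K$ is a product of positive definite functions, so $\hat K\ge0$. Place any $n$ points from an interval of length $R$ on a ring of length $L=R+3d$. Their matrix is $AA^\dagger$, with $A_{jk}=(\hat K(k)/L)^{1/2}e^{ikx_j}$ and $k\in2\pi\mathbb Z/L$. The diagonal entries of $A^\dagger A$ are $n\hat K(k)/L$. Jensen's inequality and Poisson summation give

$${\rm tr}(AA^\dagger)^3\ge\sum_k\big(n\hat K(k)/L\big)^3=n^3L^{-2}(K*K*K)(0).$$

As $\eta/d\to0$, $\eta^{-2}(K*K*K)(0)\to\pi^2/3$, by the convolution rule for Lorentzians. Partition the line into intervals of length $R$, discard the nonnegative matrix entries between different intervals, and average over the position of the partition. For small $d/R$ and $\eta/d$, using Eq. (23) again,

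$$\Big\langle\sum\tilde W\Big\rangle\ge(1-\delta)\frac{\pi^2\gamma^2}{3}\Big\langle\int\rho_R^3\Big\rangle-CN\gamma/\eta^2.\tag{25}$$

The support of $\rho_R$ has measure at most $x_N-x_1+R$, and $\int\rho_R=N$. Combine Eqs. (24) and (25) with the pressure term, and minimize pointwise in $y=\gamma\rho_R$. This gives

$$\mathcal M_g(P/\gamma)\ge\inf_{y>0}\Big[(1-\delta)\frac{\pi^2}{3}y^2-2(1+\delta)y+\frac Py\Big]-C(\eta^2+\gamma/\eta^2).$$

The errors are uniform as $P\to0$. Letting $\gamma$, then $\eta$, then $\delta$ tend to zero proves the lower bound.

For the upper bound, fix $y,P>0$ and a large length $X$. Let $\theta(z)=\min(1,z,X-z)_+$, $X_0=\int\theta^2$, $\nu=\theta^2/X_0$ and $N=\lfloor yX_0/\gamma\rfloor$. Put $\omega(z)=-2\ln f(|z|)$. This function is nonnegative, convex for $z>0$, supported in $[-1,1]$, and at most $4\gamma\ln(1/|z|)$ there. Take

$$\Phi=\prod_j\varphi(x_j),\qquad\varphi^2=\nu\,e^{N\omega*\nu}.$$

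Integrating out the center of mass can only lower the kinetic term, by the Schwarz argument used for Eq. (15).

The symmetrized law $J^2\Phi^2$ is $Z^{-1}e^{-S}\nu^{\otimes N}$, where

$$S=\sum_{i<j}\omega(x_i-x_j)-N\sum_i\omega*\nu(x_i)+\frac{N^2}{2}\int\nu\,(\omega*\nu).$$

We control it by the usual mean-field entropy argument [15]. The mean of $S$ under $\nu^{\otimes N}$ is negative, so $Z\ge1$. Let $\omega_\gamma\le\omega$ be obtained by replacing $\omega$ on $|z|<\gamma$ by its tangents at $\pm\gamma$. It is positive definite by Pólya's criterion, and completing the square gives

$$S\ge-\frac N2\,\omega_\gamma(0)-\frac{N^2}{X_0}\int(\omega-\omega_\gamma)\ge-C_{y,X}\ln N.$$

The relative entropy with respect to $\nu^{\otimes N}$ is thus $O(\ln N)$. By superadditivity of relative entropy and Pinsker's inequality, the $k$-point marginals with $k\le3$ converge in $L^1$ to $\nu^{\otimes k}$ as $\gamma\to0$.

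These marginals are also bounded by $C_y\nu^{\otimes k}$. Indeed $N\|\omega*\nu\|_\infty\le8y$. So the unnormalized conditional density of one step, given the others, is at most $e^{8y}\nu$, and its integral is at least $e^{-8y}$ by Jensen's inequality.

By Eq. (22), $W/\gamma^2$ converges pointwise to $W_0$, which is Eq. (10) with $w=(1/r-1)_+$. Since $\lambda_q-\lambda_s\le\gamma p\,q^{-2\lambda_-}$, it is dominated by the integrable function $C(p^{-1/2}+q^{-1/2})/s$ on the unit square, and it vanishes outside. Splitting the integral at $s=1$,

$$\iint W_0\,dp\,dq=2\int_0^1(2-s)\,ds+2\int_0^1\Big(\frac1p-1\Big)\big[-\ln(1-p)-p\big]\,dp=3+\Big(\frac{\pi^2}{3}-3\Big)=\frac{\pi^2}{3}.$$

Also $\int_0^\infty V\,dr=-2\gamma$. Let $\gamma\to0$ and then $X\to\infty$. Per step, the three-step term tends to $\pi^2y^2/3$, the pair term tends to $-2y$, and the pressure term is at most $P/y$ in the limit.

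The function $\varphi'/\varphi=\theta'/\theta+\tfrac N2\,\omega*\nu'$ vanishes on $[2,X-2]$, and $N|\omega*\nu'|\le16y$. The kinetic energy per step is therefore at most $C_y/X$. By Eq. (14), $E_2^*/N\le C_{y,P}/X$ in the limit $\gamma\to0$. Equation (21) now gives the upper bound in Eq. (5) for $P>0$, and monotonicity in $P$ extends it to $P=0$. Theorem 3 is proved.

In terms of the density, Eq. (5) says that the scaled free energy for weak tails is the convex hull of

$$\frac{\pi^2}{3}g^2\rho^3-\frac{2|g|}{\ell}\rho^2.$$

The cubic term is Sutherland's energy $\pi^2\lambda_-^2\rho^3/3$ [9] to leading order. The tie line ends at $\rho=3/(\pi^2|g|\ell)$, where $\mu=-3/(\pi^2\ell^2)$.

To conclude, for the potentials (2) the tricritical point is exactly the two-step binding threshold, and the coexisting density is $1/\ell$ up to explicit constants. The exponent proposed in Refs. [3,4] is thereby proved for $-1/4<g<0$, and at $g=-1/4$ it gives way to essential singularities. The two routes to $g=-1/4$, in Eqs. (6) and (7), have different coexistence curves but the same scaling function. The linear Hartree–Fock boundary is wrong in all these cases.

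Two things are left open. First, we have exact asymptotics for $\mu(0)$ but only two-sided bounds for $\rho_c$. The value $3/(\pi^2|g|\ell)$ is obtained when the scaled pressure is sent to zero last, and we have not proved that $\ell\rho_c$ itself converges. Second, the proofs do not cover $g\ge0$, so they do not explain the exponent measured on Si(113). They do show that the attractive tails of Eqs. (6) and (7) cannot explain it, since those curves all vanish faster than linearly. A surface on which dipolar attraction dominates would be the place to test them.

&nbsp;

[1] S. Song and S. G. J. Mochrie, Phys. Rev. Lett. **73**, 995 (1994); Phys. Rev. B **51**, 10068 (1995).

[2] C. Jayaprakash, C. Rottman and W. F. Saam, Phys. Rev. B **30**, 6549 (1984).

[3] S. M. Bhattacharjee, Phys. Rev. Lett. **76**, 4568 (1996).

[4] M. Lässig, Phys. Rev. Lett. **77**, 526 (1996).

[5] S. M. Bhattacharjee and S. Mukherji, Phys. Rev. Lett. **83**, 2374 (1999).

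[6] V. B. Shenoy, S. Zhang and W. F. Saam, Phys. Rev. Lett. **81**, 3475 (1998).

[7] R. Lipowsky and Th. M. Nieuwenhuizen, J. Phys. A **21**, L89 (1988); E. B. Kolomeisky and J. P. Straley, Phys. Rev. B **46**, 12664 (1992).

[8] E. B. Kolomeisky and J. P. Straley, Phys. Rev. B **46**, 13942 (1992).

[9] F. Calogero, J. Math. Phys. **10**, 2197 (1969); B. Sutherland, J. Math. Phys. **12**, 246 (1971); Phys. Rev. A **4**, 2019 (1971).

[10] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, *Many particle Hardy inequalities*, arXiv:math/0608299, Theorem 2.5.

[11] E. Le Goff, L. Barbier and B. Salanon, *The phase diagram of the lattice Calogero–Sutherland model*, arXiv:cond-mat/0012253.

[12] M. Beau and A. del Campo, *Parent Hamiltonians of Jastrow wavefunctions*, arXiv:2107.02869.

[13] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

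[15] J. Messer and H. Spohn, J. Stat. Phys. **29**, 561 (1982). For Gibbs measures modulated by a reference density, see D. Bresch, P.-E. Jabin and Z. Wang, Duke Math. J. **172**, 2591 (2023).
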